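\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Br}{\mathbb{R}}
\newcommand{\Ora}[1]{\overrightarrow{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Complexity of Composition Orderings\\ for General Linear Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of ordering $n$ linear functions of one variable so that the value of their composite at a given point is as small, or as large, as possible. Kawase, Makino and Seimi solved it in $O(n\log n)$ time for nondecreasing functions. Kubo, Makino and Sakamoto solved it in $O(k2^kn^6)$ time when $k$ of the functions are decreasing, and left open whether a polynomial-time algorithm exists. We prove that the problem is strongly NP-hard, even if every slope is arbitrarily close to $-1$.

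We also determine the dependence on $k$ up to a constant factor in the exponent. The problem can be solved in $O(k2^k(n-k+1)^2)$ time, whereas a running time of $2^{o(k)}$ times a polynomial would refute the Exponential Time Hypothesis. All these results carry over to multiplication orderings of $2\times2$ triangular matrices.
\end{abstract}

\section{Introduction}

The \emph{composition ordering problem} takes as input linear functions $f_i(x)=a_ix+b_i$ for $i\in[n]=\{1,\dots,n\}$ and a constant $c$. It asks for a permutation $\sigma$ of $[n]$ that minimizes or maximizes $f^\sigma(c)$, where
\[
f^\sigma=f_{\sigma(n)}\circ\cdots\circ f_{\sigma(1)}.
\]
The order matters already for two functions. If $f_1(x)=-2x+1$ and $f_2(x)=-x+3$, then $f_2\circ f_1(0)=2$, while $f_1\circ f_2(0)=-5$.

Special cases arose in time-dependent scheduling, where $f_i(x)$ is the completion time of job $i$ when it starts at time $x$. With positive intercepts, sorting solves both the case $a_i>1$ (see, e.g., Gupta and Gupta \cite{GG}) and the case $0<a_i<1$ (Ho, Leung and Wei \cite{HLW}). Kawase, Makino and Seimi \cite{KaMS} formulated the general problem and gave an $O(n\log n)$-time algorithm for nonnegative slopes. Kubo, Makino and Sakamoto \cite{KuMS} characterized the optimal permutations in that case. They also gave the best known algorithm for arbitrary slopes, which takes $O(k2^kn^6)$ time when $k\ge1$ slopes are negative.

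Hardness was known for several neighboring problems: piecewise linear functions with two pieces \cite{KaMS}, products of general $2\times2$ matrices or of triangular $3\times3$ matrices, and the version with a target value \cite{KuMS}. The complexity of the problem for linear functions itself is stated as open in \cite{KuMS}, and to our knowledge it has remained so.

\subsection*{Main results obtained in this paper}

Our first result answers this question. The Exponential Time Hypothesis (ETH) \cite{IPZ} asserts that, for some $s>0$, \textsc{3-SAT} on $\nu$ variables cannot be solved in $O(2^{s\nu})$ time. We write $|I|$ for the binary size of an instance.

\begin{theorem}\label{thm:hard}
Fix $\delta\in(0,1)$, and consider rational linear functions whose slopes all lie in $[-1-\delta,-1+\delta]$.
\begin{description}
\item[{\rm (i)}] The composition ordering problem is strongly NP-hard. More precisely, deciding whether $\min_\sigma f^\sigma(0)\le t$ is NP-complete even if the numerators and denominators of $t$ and of all coefficients are bounded by a polynomial in $n$.
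\item[{\rm (ii)}] Unless ETH fails, the problem cannot be solved in $2^{o(n)}|I|^{O(1)}$ time.
\end{description}
\end{theorem}

The value $\delta=0$ cannot be allowed. If all slopes equal $-1$, then $f^\sigma(0)$ is an alternating sum of the intercepts, and sorting suffices.

Our second result removes a factor of at least $n^4$ from the running time in \cite{KuMS}. As in that paper, the time bound counts arithmetic operations and comparisons. For rational input, all numbers that occur have polynomial size.

\begin{theorem}\label{thm:alg}
If exactly $k\ge1$ of $n$ linear functions are decreasing, then an optimal permutation can be found in $O(k2^k(n-k+1)^2)$ time.
\end{theorem}

The instances of Theorem \ref{thm:hard} have $k=n$. Hence, under ETH, the best possible dependence on $k$ is $2^{\Theta(k)}$. We do not determine the best base of the exponential, nor whether the quadratic dependence on $n$ is necessary.

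We finally turn to the multiplication ordering problem of \cite{KuMS}, which asks for a permutation that optimizes $w^\top M_{\sigma(n)}\cdots M_{\sigma(1)}y$ for given matrices $M_i$ and vectors $w,y$.

\begin{corollary}\label{cor:matrix}
For $2\times2$ upper triangular matrices, of which $k\ge1$ have negative determinants, the multiplication ordering problem can be solved in $O(k2^k(n-k+1)^2)$ time. It is strongly NP-hard, and it cannot be solved in $2^{o(k)}|I|^{O(1)}$ time unless ETH fails.
\end{corollary}

\subsection*{The organization of the paper}
Section \ref{sec:notation} collects the notation and three elementary identities. Section \ref{sec:hard} treats decreasing functions and proves Theorem \ref{thm:hard}. Section \ref{sec:alg}, which is independent of Section \ref{sec:hard}, proves Theorem \ref{thm:alg}. Section \ref{sec:matrix} derives Corollary \ref{cor:matrix}.

\section{Notation and Basic Properties}\label{sec:notation}

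We use the vector representation of \cite{KuMS}. For $f(x)=ax+b$, let $\alpha(f)=a$, $\beta(f)=b$ and $\Ora f=(b,1-a)$. If $\Ora f\ne0$, then $\theta(f)\in[0,2\pi)$ denotes its polar angle. For two linear functions, put $[g,h]=\det(\Ora g,\Ora h)$.

A \emph{word} $\varphi_1\varphi_2\cdots\varphi_s$ is a sequence of input functions in which no function is used twice. It also denotes the composite $\varphi_1\circ\varphi_2\circ\cdots\circ\varphi_s$, so the leftmost function is applied last. A word is \emph{full} if it uses all input functions, and a \emph{block} is a nonempty consecutive part of a word. The following identities are checked by expanding both sides; (ii) and (iii) appear in \cite{KuMS}.

\begin{lemma}\label{lem:basic}
Linear functions satisfy the following identities.
\begin{description}
\item[{\rm (i)}] $\beta(\varphi_1\cdots\varphi_s)=\sum_{j=1}^s\beta(\varphi_j)\prod_{i<j}\alpha(\varphi_i)$.
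\item[{\rm (ii)}] $g\circ h-h\circ g$ is the constant $[g,h]$.
\item[{\rm (iii)}] $\Ora{h\circ g}=\Ora h+\alpha(h)\Ora g$.
\end{description}
\end{lemma}

Two words on the same set of functions have the same slope, so we compare them by their intercepts. In particular, $c$ plays no role. By (i), negating all intercepts exchanges minimization and maximization, as observed in \cite{KaMS}. We maximize in Section \ref{sec:hard} and minimize in Section \ref{sec:alg}.

\section{Composition of Decreasing Linear Functions}\label{sec:hard}

For a $q\times d$ matrix $W$, let
\[
\opt(W)=\min\{\|Wx\|^2\mid x\in\{-1,1\}^d\},
\]
where the norm is Euclidean. Both parts of Theorem \ref{thm:hard} come from the following reduction.

\begin{lemma}\label{lem:red}
Let $c_0$ be a sufficiently large integer constant. Let $W$ be a nonzero $q\times d$ matrix of nonnegative integers, let $S$ be the sum of its entries, and put $Y=(2qdS)^{c_0}$. In time polynomial in the binary size of $W$, one can compute $n=48qd$ linear functions and rationals $B,\Gamma$ with $|B|\le Y$ and $Y^{-32}\le\Gamma\le1$ such that
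\begin{description}
\item[{\rm (i)}] every slope is within $Y^{-1/2}$ of $-1$, and the numerators and denominators of all coefficients are at most $Y^{37}$ in absolute value;
\item[{\rm (ii)}] $\bigl|\max_\sigma\beta(f^\sigma)-(B-\Gamma\,\opt(W))\bigr|\le\Gamma/3$.
\end{description}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Take $c_0$ so large that $Y^{-1/2}\le\delta$ and $Y>6$. For an integer $b\ge0$, choose a multiple $t$ of $Y^{-33}$ within $Y^{-33}<\Gamma/6$ of $B-\Gamma(b+1/2)$. By Lemma \ref{lem:red} (ii),
\[
\opt(W)\le b\iff \max_\sigma\beta(f^\sigma)\ge t.
\]
Negating $t$ and all intercepts gives the minimization form.

(i) Membership in NP is clear. \textsc{Max-Cut} on unweighted graphs is NP-complete \cite{GJS}. Let $W$ be the edge--vertex incidence matrix of a graph with $q$ edges and $d$ vertices. Then $\|Wx\|^2$ is four times the number of edges not cut by $x$, and we may assume $b\le4q$. Since $S=2q$, the number $Y$ is polynomial in $n$. Hence so are all numerators and denominators.

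(ii) Unless ETH fails, \textsc{Subset Sum} with $d'$ numbers has no $2^{o(d')}|I|^{O(1)}$-time algorithm \cite{JLL}. Given positive integers $s_1,\dots,s_{d'}$ and a target $s$, let $W$ be the single row $(s_1,\dots,s_{d'},|\sum_is_i-2s|)$. Some subset sums to $s$ if and only if $\opt(W)=0$. The lemma produces $48(d'+1)$ functions of polynomial binary size.
\end{proof}

The rest of this section proves Lemma \ref{lem:red}. The construction works on three scales. Two thirds of the functions are forced into a fixed order, which leaves $N=16qd$ slots for the others. The others differ from $-x$ by terms of order $\eps$. To first order in $\eps$, filling the slots is an assignment problem, and we design it to have one optimal solution for each vector of $N/4$ signs. The second-order term is a quadratic form in these signs, and it encodes $\|Wx\|^2$. We describe these scales in reverse order.

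Throughout this section, $O(Z)$ denotes a quantity of absolute value at most $Z\cdot P(qdS)$, where the polynomial $P$ does not depend on $W$ or $c_0$. Thus, for large $c_0$, a term $O(Y^{s-1})$ is smaller than any fixed fraction of $Y^s$. We use this only a fixed number of times.

\subsection{Quadrilaterals and their energy}

Put $D=128dS^2$. For $a\in[2d]$ and $r\in[2q]$, define
\[
o_a=\begin{cases}8(a-1)&\text{if }a\le d,\\ D+8(a-1)&\text{if }a>d,\end{cases}
\qquad T(r,a)=2D(r-1)+o_a .
\]
The \emph{junction} $(r,a)$ consists of the four times $T,T+2,T+4,T+6$, where $T=T(r,a)$. Since $D\ge16d$, different junctions occupy disjoint time intervals. List all their times as $0=t_1<\dots<t_N$. Then $t_{j+1}\ge t_j+2$ and $t_N=O(1)$. Define integer points $u_1,\dots,u_N$ by
\[
y(t)=Y-t^2,\qquad \eta_j=(-1)^{j-1}y(t_j),\qquad u_j=(t_j,\eta_j).
\]
They lie on the boundary of the strictly convex set $K=\{(t,\eta)\mid|\eta|\le y(t)\}$. In each junction, the points at times $T$ and $T+4$ lie on the upper boundary and form the \emph{upper port}. The points at times $T+2$ and $T+6$ form the \emph{lower port}.

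We pair the ports as follows, and take the convex hull of each pair.
\begin{itemize}
\item For $r\in[2q-1]$ and $a\in[2d]$, the quadrilateral $Q(r,a)$ joins the upper port of $(r,a)$ to the lower port of $(r+1,a)$.
\item For $v\in[d]$ and $\bar v=2d+1-v$, the quadrilateral $Q^-(v)$ joins the lower ports of $(1,v)$ and $(1,\bar v)$. The quadrilateral $Q^+(v)$ joins the upper ports of $(2q,v)$ and $(2q,\bar v)$.
\end{itemize}
These quadrilaterals are pairwise disjoint. Indeed, list the ports clockwise around $K$, starting with the lower port of $(1,d)$. Then the $s$-th port is paired with the $s$-th port from the end, so the pairs are nested.

Let $\mathcal E$ be the set of the $N$ edges of the quadrilaterals. We identify an edge with the pair of indices of its endpoints, and write $Q(e)$ for the quadrilateral of $e$. Each port is an edge. For $\ell\in[q]$ and $v\in[d]$, put $\omega_{\ell v}=\omega_{\ell\bar v}=W_{\ell v}$. The edges receive the following weights $w_e$.
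\begin{itemize}
\item Every port has weight $Y^3$.
\item For $\ell\in[q]$ and $a\in[2d]$, the edge of $Q(2\ell-1,a)$ that joins the earlier points of its two ports is called \emph{marked}. It has weight $1+Y\omega_{\ell a}$.
\item Every other edge has weight $1$.
\end{itemize}
For an edge $e=\{i,j\}$ with $i<j$, define
\begin{equation}\label{eq:mukappa}
\mu_e=w_e(\eta_i-\eta_j),\qquad \kappa_e=w_e(t_j\eta_i-t_i\eta_j).
\end{equation}
For another edge $e'=\{i',j'\}$, write $e\prec e'$ if $i<i'<j<j'$ and $Q(e)\ne Q(e')$. A \emph{sign vector} $\xi$ assigns $\xi_Q\in\{-1,1\}$ to every quadrilateral $Q$. Its \emph{energy} is
\[
E(\xi)=\sum_{e\prec e'}J(e,e')\,\xi_{Q(e)}\xi_{Q(e')},\qquad\text{where } J(e,e')=\mu_e\kappa_{e'}-\mu_{e'}\kappa_e .
\]

We call $\xi$ \emph{consistent} if the two quadrilaterals at every junction have opposite signs. The junctions link the quadrilaterals into $d$ cycles of even length $4q$, namely
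\[
Q^-(v),\ Q(1,v),\dots,Q(2q-1,v),\ Q^+(v),\ Q(2q-1,\bar v),\dots,Q(1,\bar v).
\]
Hence consistent sign vectors correspond bijectively to vectors $x\in\{-1,1\}^d$, where $x_v$ is the common sign of $Q(r,v)$ and $Q(r,\bar v)$ for all odd $r$.

\begin{lemma}\label{lem:energy}
The energy has the following properties.
\begin{description}
\item[{\rm (i)}] If $\xi$ is consistent and $\xi'$ is not, then $E(\xi')\ge E(\xi)+Y^7$.
\item[{\rm (ii)}] There is an integer $E_0$, computable in polynomial time, such that every consistent $\xi$ and the corresponding $x$ satisfy
\[
\bigl|E(\xi)-E_0-4DY^4\|Wx\|^2\bigr|\le DY^4+O(Y^3).
\]
\end{description}
\end{lemma}

\begin{proof}
By \eqref{eq:mukappa}, we always have $J(e,e')=O(w_ew_{e'}Y^2)$.

(i) Two ports satisfy $e\prec e'$ exactly when they are the upper and the lower port of one junction. If that junction starts at time $T$, then
\[
(\mu_e,\kappa_e)=Y^3\bigl(8T+16,\ 4Y+O(1)\bigr),\qquad
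(\mu_{e'},\kappa_{e'})=-Y^3\bigl(8T+32,\ 4Y+O(1)\bigr).
\]
Thus $J(e,e')=64Y^7+O(Y^6)$. Every other pair has $w_ew_{e'}=O(Y^4)$ and contributes $O(Y^6)$. Therefore $E(\xi')-E(\xi)\ge128Y^7-O(Y^6)$.

(ii) Consider a pair $e\prec e'$ in which one edge is a port. The other edge has an endpoint whose time lies strictly between the two times of this port. That endpoint belongs to the other port of the same junction, so $\xi_{Q(e)}\xi_{Q(e')}=-1$. These pairs therefore contribute a constant $E_0$. Among the remaining pairs, those containing an unmarked edge contribute $O(Y^3)$.

It remains to consider two marked edges. Marked edges with different values of $\ell$ occupy disjoint time intervals. The marked edges $e$ of $Q(2\ell-1,a)$ and $e'$ of $Q(2\ell-1,a')$ satisfy $e\prec e'$ exactly when $a<a'$. A marked edge $e=\{i,j\}$ goes from an upper point to a later lower point, so
\[
(\mu_e,\kappa_e)=w_e\bigl(2Y+O(1),\ (t_i+t_j)Y+O(1)\bigr).
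\]
Both endpoints of $e'$ come $o_{a'}-o_a$ later than those of $e$. Hence
\[
J(e,e')=4Y^4\omega_{\ell a}\omega_{\ell a'}(o_{a'}-o_a)+O(Y^3).
\]
Writing $x_{\bar v}=x_v$, we obtain
\[
E(\xi)=E_0+4Y^4\sum_{\ell=1}^q\sum_{a<a'}(o_{a'}-o_a)\,\omega_{\ell a}\omega_{\ell a'}x_ax_{a'}+O(Y^3).
\]
The difference $o_{a'}-o_a$ equals $8(a'-a)$, plus $D$ if $a\le d<a'$. In the double sum, the terms with $D$ add up to $D\sum_\ell(\sum_vW_{\ell v}x_v)^2=D\|Wx\|^2$. The other terms add up to at most $16d\cdot(2S)^2/2=D/4$ in absolute value.
\end{proof}

\subsection{The assignment problem}

An \emph{assignment} is a bijection $\psi:[N]\to\mathcal E$. Orient every quadrilateral clockwise. For a sign vector $\xi$, the assignment $\psi_\xi$ matches each edge of $Q$ with its head if $\xi_Q=1$, and with its tail if $\xi_Q=-1$. The $\psi_\xi$ are the only assignments that match every edge with one of its endpoints. We now attach a vector to each edge so that these are exactly the optimal assignments. Optimality is certified, as usual, by a convex piecewise linear potential.

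For an edge $e$ directed from $u_i$ to $u_j$, define the affine function
\[
L_e(u)=\det(u_j-u_i,\,u-u_i).
\]
It is nonpositive on $Q(e)$. By strict convexity of $K$, its zero line meets $K$ exactly in the segment $e$. Consequently $L_e(u_s)$ is a nonzero integer for $s\notin e$, and $L_e$ has constant nonzero sign on every other quadrilateral. Define
\[
\Phi=Y^4\sum_{e\in\mathcal E}\max\{L_e,0\},\qquad
A_Q=Y^4\sum_{e:\,L_e>0\text{ on }Q}L_e,\qquad
A_e=A_{Q(e)}+w_eL_e .
\]
Let $z_e=(\rho_e,\gamma_e)$ be the gradient of the affine function $A_e$. It is an integer vector with entries $O(Y^5)$. For an assignment $\psi$, put
\[
F_1(\psi)=\sum_{j}\ip{z_{\psi(j)}}{u_j},\qquad
F_2(\psi)=\sum_{i<j}\rho_{\psi(i)}\ip{z_{\psi(j)}}{u_j}.
\]
Then $F_1(\psi)=O(Y^6)$ and $F_2(\psi)=O(Y^{11})$.

\begin{lemma}\label{lem:first}
Let $C_1=\sum_j\Phi(u_j)-\sum_eA_e(0)$. Then $F_1(\psi_\xi)=C_1$ for every $\xi$, and $F_1(\psi)\le C_1-1$ for every other assignment $\psi$.
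\end{lemma}

\begin{proof}
Write $A_e=\sum_{e'}c_{e'}L_{e'}$. All coefficients lie in $[0,Y^4]$, and $c_e=w_e$ lies in $[1,Y^4-1]$. Hence every term of
\[
\Phi(u_j)-A_e(u_j)=\sum_{e'}\bigl(Y^4\max\{L_{e'}(u_j),0\}-c_{e'}L_{e'}(u_j)\bigr)
\]
is nonnegative. If $j\notin e$, then the term with $e'=e$ is at least $1$.

If $j\in e$, then all terms vanish. Indeed, $L_e(u_j)=0$. For $e'\ne e$, either $L_{e'}>0$ on $Q(e)$ and $c_{e'}=Y^4$, or $L_{e'}\le0$ on $Q(e)$ and $c_{e'}=0$. The lemma now follows from
\[
C_1-F_1(\psi)=\sum_j\bigl(\Phi(u_j)-A_{\psi(j)}(u_j)\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:second}
One can compute in polynomial time a rational $C_2$ and numbers $\zeta_e\in\frac18\mathbb Z$ with $\zeta_e=O(Y^{11})$ such that, for every sign vector $\xi$,
\[
\sum_j\zeta_{\psi_\xi(j)}t_j-F_2(\psi_\xi)=C_2-\tfrac14E(\xi).
\]
\end{lemma}

\begin{proof}
For $e=\{i,j\}$ with $i<j$, put $\chi_e(i)=-1$, $\chi_e(j)=1$ and
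\[
\Delta_e=w_e(\eta_i-\eta_j,\ t_j-t_i).
\]
The first coordinate of $\Delta_e$ is $\mu_e$, and $\ip{\Delta_e}{u_i}=\ip{\Delta_e}{u_j}=\kappa_e$. The gradient of $w_eL_e$ is $\Delta_e$ if $e$ is directed from $u_i$ to $u_j$, and $-\Delta_e$ otherwise.

Let $u_s$ be a vertex of $Q$, and let $\bar z_s$ be the average of $z_e$ over the two edges at $u_s$. The index $s$ receives its incoming edge if $\xi_Q=1$ and its outgoing edge if $\xi_Q=-1$. The gradient of $A_Q$ is common to both, so
\[
z_{\psi_\xi(s)}=\bar z_s+\frac{\xi_Q}{2}\sum_{e\ni s}\chi_e(s)\Delta_e .
\]
Substitute this into $F_2$. Products of two signs of the same quadrilateral equal $1$. An ordered pair $(e,e')$ of edges of different quadrilaterals contributes
\[
\frac14\,\xi_{Q(e)}\xi_{Q(e')}\,\mu_e\kappa_{e'}\sum_{s\in e,\ s'\in e',\ s<s'}\chi_e(s)\chi_{e'}(s').
\]
For fixed $s'$, the sum of $\chi_e(s)$ over $s\in e$ with $s<s'$ is $-1$ if $s'$ lies between the two indices of $e$, and $0$ otherwise. So the sum in the display is $1$ if $e\prec e'$, is $-1$ if $e'\prec e$, and is $0$ in all other cases. Therefore
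\[
F_2(\psi_\xi)=\lambda_0+\sum_Q\lambda_Q\xi_Q+\tfrac14E(\xi),
\]
with explicit coefficients $\lambda_0,\lambda_Q\in\frac14\mathbb Z$ of size $O(Y^{11})$.

It remains to cancel the linear part. Choose one port $e$ in each quadrilateral $Q$. Its two times differ by $4$, so the time to which $\psi_\xi$ assigns $e$ is a constant plus $\pm2\xi_Q$. Put $\zeta_e=\pm\lambda_Q/2$ with the same sign, and put $\zeta_e=0$ for the edges not chosen. Then $\sum_j\zeta_{\psi_\xi(j)}t_j$ is a constant plus $\sum_Q\lambda_Q\xi_Q$.
\end{proof}

\subsection{The linear functions}

Let $\eps=Y^{-18}$. For $e\in\mathcal E$, put $\rho'_e=\rho_e+\eps\zeta_e=O(Y^5)$ and
\[
h_e(x)=-(1-\eps\rho'_e)\,x+\eps Y\gamma_e .
\]
Put $t_{N+1}=t_N+2$. Define integers $0=\tau_0<\dots<\tau_{2N}$ by $\tau_{2j-2}=t_j$ for $j\in[N+1]$ and $\tau_{2j-1}=t_j+1$ for $j\in[N]$. For $i\in[2N]$, let
\[
\hat g_i(x)=\frac{y(\tau_i)\,x+Y(\tau_i-\tau_{i-1})}{y(\tau_{i-1})},\qquad
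g_i(x)=-\alpha(\hat g_i)\,x+s_i\beta(\hat g_i),
\]
where $s_{2j-1}=(-1)^j$ and $s_{2j}=(-1)^{j-1}$. The instance consists of the $N$ functions $h_e$ and the $2N$ functions $g_i$. For an assignment $\psi$, we call
\[
H_\psi=h_{\psi(1)}\,g_1g_2\;h_{\psi(2)}\,g_3g_4\cdots h_{\psi(N)}\,g_{2N-1}g_{2N}
\]
a \emph{standard word}.

\begin{lemma}\label{lem:standard}
Every full word of maximum intercept is standard.
\end{lemma}

\begin{proof}
The slopes of the $\hat g_i$ lie in $(0,1)$, and their product is $y(\tau_{2N})/Y\ge1/2$. Thus the product of any subset of them lies in $[1/2,1]$. Also $1\le\beta(\hat g_i)=O(1)$.

Define the \emph{coarse value} of a word to be its intercept after every $h_e$ is replaced by $-x$. By Lemma \ref{lem:basic} (i), it differs from the true intercept by $O(\eps Y^6)=O(Y^{-12})$. In a standard word, the function $g_i$ is preceded by $p$ functions with $(-1)^p=s_i$, so it contributes $\tau_i-\tau_{i-1}$ to the coarse value. Hence standard words have coarse value $\tau_{2N}$. It suffices to show that all other full words have coarse value at most $\tau_{2N}-1/Y$.

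By Lemma \ref{lem:basic} (i), the coarse value is at most the intercept of the word formed by the $\hat g_i$ in the same order as the $g_i$. We have
\[
\frac{1-\alpha(\hat g_i)}{\beta(\hat g_i)}=\frac{\tau_i+\tau_{i-1}}{Y},
\]
and hence $[\hat g_i,\hat g_{i'}]\ge2/Y$ for $i<i'$. By Lemma \ref{lem:basic} (ii), replacing a block $\hat g_{i'}\hat g_i$ by $\hat g_i\hat g_{i'}$ then increases the intercept by at least $1/Y$. The sorted word $\hat g_1\cdots\hat g_{2N}$ has intercept $\tau_{2N}$. This proves the bound if the $g_i$ are not in increasing order.

Suppose that they are in increasing order. Then $g_i$ contributes $\pm(\tau_i-\tau_{i-1})$, and a single minus sign gives a coarse value of at most $\tau_{2N}-2$. Assume that all signs are plus. Since $s_1=-1$ and $s_{2j}=s_{2j+1}$, an odd number of the $h_e$ must stand before $g_1$, and also between $g_{2j}$ and $g_{2j+1}$ for every $j\in[N-1]$. There are $N$ such places and only $N$ functions $h_e$, so the word is standard.
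\end{proof}

\begin{lemma}\label{lem:expand}
Let $C_0=t_{N+1}\prod_e(1-\eps\rho'_e)$. Every assignment $\psi$ satisfies
\[
\beta(H_\psi)=C_0+\eps F_1(\psi)+\eps^2\Bigl(\sum_j\zeta_{\psi(j)}t_j-F_2(\psi)\Bigr)+O(\eps^2/Y).
\]
\end{lemma}

\begin{proof}
Let $R_j=\prod_{i\le j}(1-\eps\rho'_{\psi(i)})$, with $R_0=1$. The slopes to the left of $h_{\psi(j)}$ have product $R_{j-1}\eta_j/Y$. So, in Lemma \ref{lem:basic} (i), the function $h_{\psi(j)}$ contributes $\eps\gamma_{\psi(j)}\eta_jR_{j-1}$. The functions $g_{2j-1}$ and $g_{2j}$ together contribute $R_j(t_{j+1}-t_j)$. Summation by parts, with $t_1=0$, gives
\[
\sum_jR_j(t_{j+1}-t_j)=R_Nt_{N+1}+\sum_jt_j(R_{j-1}-R_j)=C_0+\eps\sum_j\rho'_{\psi(j)}t_jR_{j-1}.
\]
We thus have the exact formula
\[
\beta(H_\psi)=C_0+\eps\sum_j\bigl(\ip{z_{\psi(j)}}{u_j}+\eps\zeta_{\psi(j)}t_j\bigr)R_{j-1}.
\]
Now substitute $R_{j-1}=1-\eps\sum_{i<j}\rho_{\psi(i)}+O(\eps^2Y^{11})$. Since $\ip{z_e}{u_j}=O(Y^6)$ and $\zeta_et_j=O(Y^{11})$, the terms not displayed in the lemma total $O(\eps^3Y^{17})=O(\eps^2/Y)$.
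\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:red}]
We have constructed $3N=48qd$ functions in polynomial time. Their slopes are $-1+O(1/Y)$. The coefficients of $g_i$ are quotients of integers of size $O(Y)$. Those of $h_e$ are $O(1)$ and have denominators dividing $8Y^{36}$. This proves (i).

By Lemma \ref{lem:standard}, the maximum is attained by some $H_\psi$. The term of order $\eps^2$ in Lemma \ref{lem:expand} is $O(\eps^2Y^{11})=O(\eps Y^{-7})$. Hence Lemma \ref{lem:first} shows that $\psi=\psi_\xi$ for some $\xi$. By Lemma \ref{lem:second}, every sign vector satisfies
\[
\beta(H_{\psi_\xi})=C_0+\eps C_1+\eps^2\bigl(C_2-\tfrac14E(\xi)+O(1/Y)\bigr).
\]
By Lemma \ref{lem:energy} (i), a maximizing $\xi$ is therefore consistent. Put
\[
B=C_0+\eps C_1+\eps^2(C_2-E_0/4),\qquad \Gamma=\eps^2DY^4=DY^{-32}.
\]
Then $B=O(1)$ and $Y^{-32}\le\Gamma\le1$. By Lemma \ref{lem:energy} (ii), every consistent $\xi$ and the corresponding $x$ satisfy
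\[
\bigl|\beta(H_{\psi_\xi})-(B-\Gamma\|Wx\|^2)\bigr|\le\Gamma/4+O(\eps^2Y^3)\le\Gamma/3 .
\]
Maximizing over $x$ proves (ii).
\end{proof}

\begin{remark}\rm
The reduction has two further consequences.

First, any permutation within $\Gamma/7$ of the maximum determines $\opt(W)$. So, for some constant $c_1$, it is NP-hard to find a permutation within an additive error $n^{-c_1}$ of the optimum, even for the instances of Theorem \ref{thm:hard} (i).

Second, Theorem \ref{thm:hard} also holds for the \emph{partial} problem of \cite{KaMS}, in which functions may be omitted. Take $c=0$. A word that omits some $g_i$ has coarse value at most $\sum_i\beta(\hat g_i)-1=\tau_{2N}-1+O(1/Y)$. The proof of Lemma \ref{lem:standard} applies unchanged to words containing all the $g_i$. Thus every optimal word is still standard.
\end{remark}

\section{Composition of General Linear Functions}\label{sec:alg}

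In this section we minimize. Let $\mathcal D$ be the set of the $k\ge1$ decreasing functions, and let $m=n-k$. Sort the nondecreasing functions as $p_0,\dots,p_{m-1}$ by their angles in $[0,2\pi)$. Ties are broken arbitrarily, and an identity function is given the angle $0$. Indices of the $p_i$ are read modulo $m$.

A block of a full word is \emph{even} or \emph{odd} according to the number of members of $\mathcal D$ to its left. We call a full word \emph{arc-growing} if there is an index $i$ with the following property. Read from right to left, its even nondecreasing functions are $p_i,p_{i+1},\dots$, and its odd nondecreasing functions are $p_{i-1},p_{i-2},\dots$.

\begin{lemma}\label{lem:arc}
Some minimum full word is arc-growing.
\end{lemma}

The division into even and odd functions is due to Kubo, Makino and Sakamoto \cite[Section 5]{KuMS}. They show that each class can be taken in cyclic order and that two angles separate the classes. Their algorithm tries $O(n^4)$ choices of these angles and of the two starting points. Lemma \ref{lem:arc} adds that both classes start at the same separating angle. The nondecreasing functions in every suffix then form a single cyclic interval, and no such enumeration is needed.

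We first prove the lemma for \emph{generic} instances. These are the instances in which no slope is zero and $[X,X']\ne0$ for all nonempty words $X,X'$ with no function in common. Let $\theta^-(f)\in(-\pi,\pi]$ denote the angle congruent to $\theta(f)$ modulo $2\pi$.

\begin{lemma}\label{lem:generic}
In a minimum full word of a generic instance, the increasing functions have the following properties.
\begin{description}
\item[{\rm (i)}] From right to left, $\theta$ strictly increases along the even ones, and $\theta^-$ strictly decreases along the odd ones.
\item[{\rm (ii)}] If $f$ is even and $f'$ is odd, then $\theta^-(f')<\theta(f)<\theta^-(f')+2\pi$.
\end{description}
\end{lemma}

\begin{proof}
Suppose that $X'X$ is a block. Swapping $X'$ and $X$ changes the intercept by $[X,X']$ times the product of the slopes to the left of this block. Minimality and genericity therefore give the following fact.
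\begin{description}
\item[(A)] $[X,X']>0$ if the block $X'X$ is even, and $[X,X']<0$ if it is odd.
\end{description}
Let $X$ be a block of positive slope, adjacent on either side to a block $Z$ of negative slope. A block $XZ$ has the parity of $X$, and a block $ZX$ has the opposite parity. In both cases (A) gives the next fact.
\begin{description}
\item[(B)] $[Z,X]>0$ if $X$ is even, and $[Z,X]<0$ if $X$ is odd.
\end{description}
Any $Z$ of negative slope has $\theta(Z)\in(0,\pi)$. Hence
\begin{equation}\label{eq:half}
\begin{aligned}
[Z,X]>0&\ \Longrightarrow\ \theta(Z)<\theta(X)<\theta(Z)+\pi,\\
[Z,X]<0&\ \Longrightarrow\ \theta(Z)-\pi<\theta^-(X)<\theta(Z).
\end{aligned}
\end{equation}
Within an open half-plane, the determinant orders vectors by angle. This gives the last fact.
\begin{description}
\item[(C)] Let $Z$ have negative slope. If $[Z,X]$, $[Z,X']$ and $[X,X']$ are all positive, then $\theta(X)<\theta(X')$. If they are all negative, then $\theta^-(X)>\theta^-(X')$.
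\end{description}

(ii) The block $Z$ between $f$ and $f'$ has negative slope and is adjacent to both. Apply (B) and \eqref{eq:half}.

(i) Let $f$ be an even increasing function, and let $f'$ be the next one to its left. We show that $\theta(f)<\theta(f')$.

\smallskip
\textbf{Case 1.} The functions $f$ and $f'$ are adjacent. Then $[f,f']>0$ by (A). Since $k\ge1$, some block $Z$ of negative slope is adjacent to $f'f$. If $Z$ is on the right, put $Z'=fZ$. Then (B) and Lemma \ref{lem:basic} (iii) give $[Z',f']>0$ and $[Z',f]=\alpha(f)[Z,f]>0$. If $Z$ is on the left, put $Z'=Zf'$. Then likewise $[Z',f]>0$ and $[Z',f']=[Z,f']>0$. In both situations, (C) applies with $Z'$.

\smallskip
\textbf{Case 2.} A block $X$ lies between $f'$ and $f$. It is even and has positive slope. Its rightmost function $Z_1$ is decreasing, by the choice of $f'$. Hence $X=Z_2Z_1$, where $Z_2$ also has negative slope. By (A), the numbers $[Z_1,Z_2]$, $[f,X]$ and $[X,f']$ are positive. By (B), so are $[Z_1,f]$ and $[Z_2,f']$. Lemma \ref{lem:basic} (iii) gives
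\[
[Z_1,X]=[Z_1,Z_2]>0,\qquad [Z_2,X]=\alpha(Z_2)[Z_2,Z_1]>0 .
\]
Applying (C) with $Z_1$ and then with $Z_2$, we obtain $\theta(f)<\theta(X)<\theta(f')$.

\smallskip
For two consecutive odd functions, every determinant above has the opposite sign, and the second half of (C) applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:arc}]
Consider first a generic instance and a minimum full word. List its odd increasing functions from left to right, with the angles $\theta^-$. Continue with its even increasing functions from right to left, with the angles $\theta$. By Lemma \ref{lem:generic}, these angles strictly increase and span less than $2\pi$. The list is therefore a cyclic shift of $p_0,\dots,p_{m-1}$, which means that the word is arc-growing.

For an arbitrary instance, we use a small perturbation. Replace each identity function by $x+\delta$, and multiply the vector of each constant function by $1-\delta$, for a small $\delta>0$. Then rotate $\Ora{p_i}$ counterclockwise by $(i+1)\delta'$, for a much smaller $\delta'>0$. Now all $p_i$ have positive slopes, all members of $\mathcal D$ have negative slopes, and $0<\theta(p_0)<\dots<\theta(p_{m-1})<2\pi$.

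These conditions are open. Moreover, each $[X,X']$ in the definition of genericity is a nonzero polynomial in the coefficients. To see this, set one function of $X$ to $x+1$, one function of $X'$ to $2x$, and all others to $x$. Thus the given instance is a limit of generic instances with the same set $\mathcal D$ and the same sorted order. The finite family of arc-growing words is the same for all of them. One of its members is minimum for infinitely many instances of the sequence, and by continuity it is minimum in the limit.
\end{proof}

We now run a dynamic program over subsets of $\mathcal D$, in the manner of \cite{HK,KuMS}. A \emph{state} is a triple $(i,s,G)$, where $i$ is an index modulo $m$, $0\le s\le m$ and $G\subseteq\mathcal D$. It represents the set $\{p_i,\dots,p_{i+s-1}\}\cup G$. If $m=0$, we use only $i=0$. Let $V(i,0,\emptyset)$ be the identity function. For the other states, let $V(i,s,G)$ be
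\begin{equation}\label{eq:dp}
\begin{aligned}
&\min\bigl(\{p_{i+s-1}\circ V(i,s-1,G)\}\cup\{g\circ V(i,s,G\setminus\{g\})\mid g\in G\}\bigr)&&\text{if $k-|G|$ is even},\\
&\max\bigl(\{p_{i}\circ V(i+1,s-1,G)\}\cup\{g\circ V(i,s,G\setminus\{g\})\mid g\in G\}\bigr)&&\text{if $k-|G|$ is odd}.
\end{aligned}
\end{equation}
The first candidate is omitted when $s=0$.

\begin{proof}[Proof of Theorem \ref{thm:alg}]
By induction, $V(i,s,G)$ is the composite of a word on the set represented by $(i,s,G)$. In particular, all candidates in \eqref{eq:dp} have the same slope and are comparable.

Take a minimum arc-growing word from Lemma \ref{lem:arc}, and read it from right to left. Each suffix $X$ has a state $(i,s,G)$, and successive states are related as in \eqref{eq:dp}. We claim that $V(i,s,G)\le X$ if $k-|G|$ is even, and $V(i,s,G)\ge X$ if it is odd. This holds for the empty suffix. Prepending a nondecreasing function preserves both the inequality and the parity, while prepending a decreasing function reverses both. The claim follows by induction. Hence $\min_iV(i,m,\mathcal D)$ is the minimum composite, and a word attaining it is recovered by backtracking.

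There are $O(2^k(m+1)^2)$ states, and each takes $O(k)$ time. Angles are compared by sign tests and determinants, so the initial sorting takes $O(m\log m)$ time.
\end{proof}

\section{Multiplication Ordering for Matrices}\label{sec:matrix}

The passage between triangular matrices and linear functions follows \cite[Section 6]{KuMS}.

\begin{proof}[Proof of Corollary \ref{cor:matrix}]
Write $M_i=\left(\begin{smallmatrix}a_i&b_i\\0&d_i\end{smallmatrix}\right)$. If all $d_i$ equal $1$, $w=(1,0)^\top$ and $y=(0,1)^\top$, then the objective is $f^\sigma(0)$ for $f_i(x)=a_ix+b_i$. The lower bounds thus follow from Theorem \ref{thm:hard}.

For the algorithm, note that the diagonal of the product does not depend on the order. So the objective is a fixed affine function of the $(1,2)$ entry. Negating one matrix negates every product, and negating all $b_i$ negates the $(1,2)$ entry. It therefore suffices to minimize this entry when all $d_i\ge0$, with $a_i\ge0$ whenever $d_i=0$. Then $\det M_i<0$ if and only if $a_i<0$.

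Sort the matrices with $a_i\ge0$ by the angles of $(b_i,d_i-a_i)$. If all $d_i$ are positive, then dividing $M_i$ by $d_i$ gives linear functions with these angles, and Lemma \ref{lem:arc} provides a minimum arc-growing product. In general, add a small positive multiple of the identity matrix to each $M_i$ with $d_i=0$. This changes neither the angles nor the set of indices with $a_i<0$, so the same conclusion holds in the limit.

Finally, run \eqref{eq:dp} on the matrices, comparing $(1,2)$ entries. The $(1,2)$ entry of $M_iX$ is $a_iX_{12}+b_iX_{22}$, and $X_{22}$ is determined by the state. Hence the proof of Theorem \ref{thm:alg} applies unchanged.
\end{proof}

As in \cite{KuMS}, a change of basis extends the algorithm to simultaneously triangularizable $2\times2$ matrices.

\end{document}
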